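\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\OO}{\mathcal{O}}

\title{Knot complements, belts and reflection orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boileau, Boyer, Cebanu and Walsh proved that a reflection orbifold covered by the complement of a hyperbolic AP knot is tetrahedral, and that the knot is the figure-eight or a dodecahedral knot. We give a short proof of this theorem and of its companion for small reflection orbifolds. The reduction to a tetrahedron is made by inspecting the neighbours of the compact faces of the Coxeter polyhedron. It needs neither the JSJ decomposition, nor geometrisation, nor the Smith conjecture. As in the original proof, theorems of Reid and Hoffman then identify the knot.
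\end{abstract}

\section{Introduction}

Two hyperbolic orbifolds are \emph{commensurable} if they have isometric finite covers. For the complement of a hyperbolic knot $K \subset S^3$, the study of this relation turns on whether $K$ has \emph{hidden symmetries}, that is, isometries between finite covers of $S^3 \setminus K$ which do not come from $S^3 \setminus K$ itself \cite[\S 9]{NR}. For over thirty years the known examples were the figure-eight knot and the two dodecahedral knots of Aitchison and Rubinstein \cite{AR}, and Neumann and Reid conjectured that there are no others.

The complements of these three knots cover \emph{reflection orbifolds}, the quotients of $\HH$ by discrete groups generated by the reflections in the faces of a polyhedron. In each case the polyhedron can be taken to be a tetrahedron with one ideal vertex, and the orbifold is then called \emph{one-cusped tetrahedral}. Boileau, Boyer, Cebanu and Walsh proved a converse for \emph{AP knots}, those for which every closed essential surface in the exterior carries an accidental parabolic. Small knots, alternating knots and Montesinos knots are among the hyperbolic knots with this property \cite{Ad}.

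\begin{theorem}[{\cite[Theorem 1.2]{BBCW}}]\label{t:AP}
Let $K$ be a hyperbolic AP knot, and let $\OO$ be a reflection orbifold covered by $S^3 \setminus K$. Then $\OO$ is one-cusped tetrahedral, and $K$ is the figure-eight knot or a dodecahedral knot.
\end{theorem}

\noindent They also proved a version in which the hypothesis is placed on the orbifold.

\begin{theorem}[{\cite[Theorem 1.5]{BBCW}}]\label{t:small}
The same conclusion holds for an arbitrary hyperbolic knot $K$, provided that the reflection orbifold $\OO$ has no closed essential $2$-suborbifold.
\end{theorem}

\noindent Some such hypothesis is necessary. DeBlois, Gharagozlou and Hoffman \cite{DGH} have disproved the Neumann--Reid conjecture by finding knot complements which cover the reflection orbifolds of triangular prisms.

In this article we give a simpler proof of both theorems. A \emph{belt} of a polyhedron is a cycle of faces in which only consecutive faces are adjacent. We call it \emph{good} if the reflections in its faces generate an infinite group, while those in its non-compact faces generate a finite group. A good belt spans a polygon whose preimage in $S^3 \setminus K$ is a closed essential surface without accidental parabolics (Proposition \ref{p:surface}). Both theorems are therefore consequences of the next one.

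\begin{theorem}\label{t:nobelt}
Suppose that the complement of a hyperbolic knot $K$ covers the reflection orbifold of a polyhedron $P$ with no good belt. Then $P$ is a tetrahedron with one ideal vertex, and $K$ is the figure-eight knot or a dodecahedral knot.
\end{theorem}

The proof of Theorem \ref{t:AP} in \cite{BBCW} reaches the tetrahedron in three steps. It excludes a rectangular cusp by means of the Smith conjecture, it shows that the orbifold is small by applying JSJ theory and geometrisation to a double, and it classifies small one-cusped reflection orbifolds by studying their singular graphs. Hoffman's later classification of cusp types \cite{Ho2} can replace the first step but not the other two. We use none of these results. To reach the tetrahedron we need only basic facts about Coxeter polyhedra, and the fact that a knot group is normally generated by a meridian. To name the knot we quote, as \cite{BBCW} does, Reid's theorem on arithmetic knots \cite{Re} and Hoffman's computer-assisted theorem on the dodecahedral knots \cite{Ho1}.

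Several of our ingredients have earlier sources. Belts are the circuits which Thurston uses to find incompressible suborbifolds of polyhedral orbifolds \cite[Proposition 13.5.2]{Th}, and it is remarked in \cite{BBCW} that the third step above can be derived from his work. The circuit around a face is examined by Rafalski \cite[\S 3]{Ra} in much the same way as in Lemma \ref{l:neighbours}, and the belt of a prism gives the totally geodesic surfaces of \cite{DGH}. The proof of Lemma \ref{l:parabolic} consists of standard arguments on reflection groups \cite{Vi2}. The proof of Lemma \ref{l:colour} starts from Reid's normality argument \cite[Lemma 4]{Re} and, as in \cite{Ho2}, divides by the subgroup generated by parabolics. What we add is the observation that good belts contradict the AP hypothesis directly, together with a colouring argument for the rectangular cusp.

The paper has three further sections. Section \ref{s:polyhedra} fixes notation and proves two lemmas on the reflection group. Section \ref{s:AP} constructs the surface spanned by a good belt and reduces Theorems \ref{t:AP} and \ref{t:small} to Theorem \ref{t:nobelt}, which is proved in Section \ref{s:nobelt}.

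\section{Knot complements and Coxeter polyhedra}\label{s:polyhedra}

Covers are understood to be finite. Knots are taken up to mirror image, so they are determined by their complements \cite{GL}.

Throughout, $S^3 \setminus K = \HH/\Gamma_K$ is a hyperbolic knot complement which covers a reflection orbifold $\OO = \HH/\Gamma$. Thus $\Gamma$ is generated by the reflections in the faces of a convex fundamental polyhedron $P$, and $\Gamma_K$ is a torsion-free subgroup of finite index in the orientation-preserving subgroup $\Gamma^+$. We use the same letter for a face and for the reflection in it. Two faces $s,t$ are \emph{adjacent} if they share an edge. The dihedral angle there is $\pi/m_{st}$ for an integer $m_{st} \geq 2$, the \emph{label} of the edge.

For a set $T$ of faces, let $\Gamma_T$ be the group generated by $T$, and let $P_T \supseteq P$ be the intersection of the corresponding half-spaces. We use the following classical facts; see \cite{An, Vi2}, or \cite{Ma} for an introduction.
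\begin{itemize}
\item[(P1)] The group $\Gamma_T$ has $P_T$ as a fundamental polyhedron. Its defining relations are $s^2=1$ for $s \in T$, and $(st)^{m_{st}}=1$ for adjacent $s,t \in T$.
\item[(P2)] The group $\Gamma_T$ is finite if and only if the faces in $T$ have a common point in $\HH$. Each finite vertex of $P$ is trivalent, and the reciprocals of its three labels have sum greater than $1$.
\item[(P3)] In the hyperboloid model, the outward unit normals $e_s \in \mathbb{R}^{3,1}$ of the faces satisfy $\langle e_s,e_t\rangle \leq 0$ for $s \neq t$.
\end{itemize}

The polyhedron $P$ has finite volume, and it has exactly one ideal vertex because $S^3 \setminus K$ has one cusp. Put this vertex at $\infty$ in the upper half-space model, and let $V$ be the set of vertical faces. These stand over the sides of a Euclidean polygon $Q$, which is a rectangle or a triangle with labels $(2,3,6)$, $(3,3,3)$ or $(2,4,4)$. The other faces are compact and lie on hemispheres. Their vertical projections are convex polygons which tile $Q$.

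A sufficiently high horoball centred at $\infty$ is tiled by the $\Gamma_V$-translates of its intersection with $P$. Hence $\Gamma_V$ is the stabiliser of $\infty$, and every reflection plane of $\Gamma$ which meets this horoball passes through $\infty$. Since $S^3 \setminus K$ has one cusp, $\Gamma_K$ acts transitively on the parabolic fixed points of $\Gamma$. In particular,
\begin{equation}\label{e:product}
\Gamma = \Gamma_K\,\Gamma_V .
\end{equation}

\begin{lemma}\label{l:parabolic}
Let $T$ be a set of faces. If $\Gamma_{T \cap V}$ is finite, then $\Gamma_T$ contains no parabolic element.
\end{lemma}

\begin{proof}
Suppose that $\gamma \in \Gamma_T$ is parabolic, with fixed point $\xi$. Choose an open horoball $H$ centred at $\xi$ such that every reflection plane meeting $H$ passes through $\xi$. After conjugating in $\Gamma_T$, we may assume that $H$ contains an interior point $x$ of $P_T$. Let $J$ be the set of faces in $T$ whose planes meet $H$. Then $\Gamma_J$ preserves $H$, and $H \cap P_J \subseteq P_T$. Choose $\delta \in \Gamma_J$ with $\delta\gamma x \in P_J$. This point lies in $H$, hence in $P_T$, so $\delta\gamma = 1$ by (P1). Therefore $\Gamma_J$ is infinite. We obtain a contradiction by showing that $\xi = \infty$, for then $J \subseteq T \cap V$.

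As $\Gamma_J$ is infinite, the planes of $J$ have no common point in $\HH$. So there are real numbers $\lambda_s$, not all zero, such that $v = \sum_{s \in J} \lambda_s e_s$ satisfies $\langle v,v\rangle \leq 0$. By (P3) this inequality persists when each $\lambda_s$ is replaced by $|\lambda_s|$, so we take $\lambda_s \geq 0$. Then $v$ has negative product with the interior points of $P$, so it is non-zero and future-pointing. Being orthogonal to the light ray $\xi$, it lies on that ray. Finally, $\langle v,e_t\rangle$ vanishes for $t \in J$, and is at most $0$ for $t \notin J$ by (P3). Thus $\xi$ is in the closure of $P$, and $\xi = \infty$.
\end{proof}

\begin{lemma}[The colouring lemma]\label{l:colour}
Suppose that $Q$ is a rectangle, and let $a,a'$ and $b,b'$ be the pairs of opposite vertical faces. The faces of $P$ can be coloured red and blue, with $a,a'$ red and $b,b'$ blue, so that

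\noindent $(1)$ adjacent faces of different colours are orthogonal;

\noindent $(2)$ three faces of the same colour which meet at a finite vertex are pairwise orthogonal.
\end{lemma}

\begin{proof}
Let $\Lambda = \langle aa', bb'\rangle$ be the translation subgroup of $\Gamma_V$. Its cosets are represented by $1, ab, a, b$. The coset $ab\Lambda$ consists of half-turns, which conjugate each translation to its inverse. The peripheral subgroup $\Gamma_K \cap \Gamma_V$ lies in $\Lambda$ and contains a meridian $\mu$.

By \eqref{e:product}, each element of $\Gamma^+$ has the form $kh$ with $k \in \Gamma_K$ and $h \in \Lambda \cup ab\Lambda$, so it conjugates $\mu$ to $k\mu^{\pm1}k^{-1}$. Since $\mu$ normally generates $\Gamma_K$, it follows that $\Gamma_K$ is normal in $\Gamma^+$. Hence $N = \Gamma_K\Lambda$ is a subgroup of $\Gamma^+$, and $N/\Gamma_K$ is abelian. The group $N$ is generated by the subgroups $k\Lambda k^{-1}$ with $k \in \Gamma_K$, and by \eqref{e:product} these are all the conjugates of $\Lambda$ in $\Gamma$. So $N$ is normal in $\Gamma$. As $N \cap \Gamma_V = \Lambda$, we have $\Gamma/N \cong \Gamma_V/\Lambda$. The orientation-reversing elements of $\Gamma$ therefore form two cosets, $aN = a'N$ and $bN = b'N$. Colour a face red or blue according as its reflection lies in the first or the second.

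Every finite subgroup of $\Gamma^+$ injects into $\Gamma^+/\Gamma_K$, because $\Gamma_K$ is torsion-free. If adjacent faces $s,t$ have different colours, then $st \in abN$ is congruent modulo $\Gamma_K$ to a half-turn. So $st$ has order $2$, which gives (1). If three faces $s,t,u$ of the same colour meet at a finite vertex, then $st$, $tu$ and $us$ generate a finite subgroup of $N$, so they commute. Non-trivial rotations about distinct lines through a point commute only if they are half-turns. This gives (2).
\end{proof}

\section{AP knots and belts}\label{s:AP}

A closed connected surface embedded in $S^3 \setminus K$ is \emph{essential} if it is incompressible and is neither a sphere nor parallel to the cusp cross section. Similarly, a closed $2$-suborbifold of $\OO$ is \emph{essential} if it has no compressing orbi-disc and is neither spherical nor parallel to the cusp cross section.

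\begin{definition}
An {\bf accidental parabolic} on a closed essential surface $F \subset S^3 \setminus K$ is a loop which is non-trivial in $\pi_1(F)$ and can be homotoped into the cusp. The knot $K$ is {\bf AP} if every such surface has one.
\end{definition}

\begin{definition}
A {\bf belt} of $P$ is a cyclically ordered set $B$ of at least three faces, two of which are adjacent exactly when they are consecutive. It is {\bf good} if $\Gamma_B$ is infinite and $\Gamma_{B \cap V}$ is finite.
\end{definition}

\begin{proposition}\label{p:surface}
If $P$ has a good belt, then $\OO$ contains a closed essential $2$-suborbifold, and $S^3 \setminus K$ contains a closed essential surface with no accidental parabolic.
\end{proposition}

\begin{proof}
Let $B$ be a good belt. Choose an interior point of each edge shared by consecutive faces of $B$, and join these points by segments across the faces of $B$. The resulting simple closed curve bounds a compact disc $D$ properly embedded in $P$. We regard $D$ as a closed $2$-suborbifold of $\OO$. It is a polygon with a mirror side for each $s \in B$, and a corner labelled $m_{st}$ for each consecutive pair $s,t$. Thus
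\[
\pi_1^{\mathrm{orb}}(D) = \bigl\langle\, B \bigm| s^2 \ \ (s \in B), \quad (st)^{m_{st}} \ \ (s,t \text{ consecutive}) \,\bigr\rangle .
\]
No other pairs in $B$ are adjacent, so by (P1) the inclusion $D \subset \OO$ maps this group isomorphically onto $\Gamma_B$. The group $\Gamma_B$ is infinite, and by Lemma \ref{l:parabolic} it contains no parabolic element. Hence $D$ has no compressing orbi-disc, is not spherical, and is not parallel to the cusp cross section.

Let $F$ be a component of the preimage of $D$ in $S^3 \setminus K$. It is a closed embedded surface which finitely covers $D$. So $\pi_1(F)$ injects into $\Gamma_K$, and its image is conjugate in $\Gamma$ to a subgroup of finite index in $\Gamma_B$. This image is infinite and contains no parabolic element. Therefore $F$ is essential and has no accidental parabolic.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:AP} and \ref{t:small} modulo Theorem \ref{t:nobelt}]
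Under either hypothesis, Proposition \ref{p:surface} shows that $P$ has no good belt. So Theorem \ref{t:nobelt} applies.
\end{proof}

\section{Polyhedra without good belts}\label{s:nobelt}

For a compact face $c$, let $B_c$ be the set of faces adjacent to $c$, in the cyclic order given by the edges of $c$.

\begin{lemma}\label{l:neighbours}
Suppose that $P$ has no good belt. Then for every compact face $c$, the set $B_c$ is a belt and $\Gamma_{B_c \cap V}$ is infinite.
\end{lemma}

\begin{proof}
Consecutive faces of $B_c$ are adjacent, since the vertices of $c$ are trivalent. Suppose that two non-consecutive faces $s,t \in B_c$ are adjacent. Then $\{c,s,t\}$ is a belt. The edges $c \cap s$ and $c \cap t$ are disjoint, so this belt generates an infinite group by (P2). Its vertical faces are among $s$ and $t$, which generate a finite group. It is therefore good, contrary to hypothesis. Hence $B_c$ is a belt.

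Suppose that $\Gamma_{B_c}$ is finite. By (P2), $B_c$ consists of three faces with a common finite vertex. Then $c$ is a triangle, and this vertex is joined by edges to the three vertices of $c$. All four vertices are trivalent, so $P$ has no others. This is absurd, as $P$ has an ideal vertex. Thus $\Gamma_{B_c}$ is infinite, and since $B_c$ is not good, $\Gamma_{B_c \cap V}$ is infinite too.
\end{proof}

\begin{proposition}\label{p:tetrahedron}
If $P$ has no good belt, then $P$ is a tetrahedron.
\end{proposition}

\begin{proof}
Suppose first that $Q$ is a triangle, and let $c$ be a compact face. Proper subsets of $V$ generate finite groups, so the belt $B_c$ contains $V$ by Lemma \ref{l:neighbours}. A belt containing three pairwise adjacent faces has no other faces. Hence $B_c = V$, so $c$ projects onto the whole of $Q$, and $P$ is a tetrahedron.

Now suppose that $Q$ is a rectangle, and colour the faces as in Lemma \ref{l:colour}. By Lemma \ref{l:neighbours}, each compact face is adjacent to a pair of opposite vertical faces. A hemisphere cannot be orthogonal to two parallel vertical planes, since its centre would lie on both. So Lemma \ref{l:colour}(1) gives:
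\begin{itemize}
\item[$(*)$] each compact face is adjacent to both vertical faces of its own colour, and to at most one vertical face of the other colour.
\end{itemize}
Thus the projection of a red compact face joins two opposite sides of $Q$, and that of a blue one joins the other two sides. Two such polygons would overlap. So all the compact faces have the same colour, say red.

Let $c$ be one of them. It is adjacent to $a$ and $a'$, and fails to be orthogonal to one of these, say $a$. By Lemma \ref{l:colour}(2), the third face at each end of the edge $c \cap a$ is blue. These two faces are distinct, and the only blue faces are $b$ and $b'$. So $c$ is adjacent to both $b$ and $b'$, contradicting $(*)$.
\end{proof}

It remains to identify $K$. Recall that the Coxeter diagram of a tetrahedron has a node for each face, with $s$ and $t$ joined when $m_{st} \geq 3$. Write $[5,3,6]$ for the tetrahedral reflection group whose diagram is a path with labels $5,3,6$. We quote three results.
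\begin{itemize}
\item (Vinberg \cite{Vi1}) Set $g_{st} = 2\langle e_s,e_t\rangle$. The reflection group of a non-compact Coxeter polyhedron of finite volume is arithmetic if and only if all the cyclic products $g_{s_1s_2}g_{s_2s_3}\cdots g_{s_ns_1}$ are integers.
\item (Reid \cite{Re}) The only knot with arithmetic complement is the figure-eight.
\item (Neumann--Reid \cite[\S 9]{NR}, Hoffman \cite[Theorem 1.1]{Ho1}) The knots whose groups are commensurable with $[5,3,6]$ are exactly the two dodecahedral knots.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:nobelt}]
By Proposition \ref{p:tetrahedron}, $P$ is a tetrahedron with one ideal vertex. Let $s,t,u$ be its vertical faces and $c$ its compact face, and put $(p,q,r) = (m_{cs},m_{ct},m_{cu})$. An edge labelled $m$ contributes the entry $-2\cos(\pi/m)$ to Vinberg's matrix. For $m = 2,3,4,6$ this is $0,-1,-\sqrt2,-\sqrt3$ respectively, and its square is an integer. So when only these labels occur, it suffices to test the criterion on the simple cycles of the Coxeter diagram. We apply the inequality in (P2) at the three vertices of $c$.
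\begin{itemize}
\item If $(m_{st},m_{tu},m_{us}) = (6,3,2)$, then $p=q=2$ and $r \leq 5$. The diagram has no cycle. So $\Gamma$ is arithmetic unless $r=5$, in which case $\Gamma = [5,3,6]$.

\item If $(m_{st},m_{tu},m_{us}) = (3,3,3)$, then at most one of $p,q,r$ exceeds $2$. We may take $p=q=2$, and then $r \leq 5$. The plane bisecting the angle between $s$ and $t$ is orthogonal to $u$ and $c$, and cuts $P$ into two copies of a tetrahedron from the first case. So $\Gamma$ has index $2$ in one of the groups of that case.

\item If $(m_{st},m_{tu},m_{us}) = (4,4,2)$, then $p,q,r \leq 3$, and $q=3$ forces $p=r=2$. The diagram has a cycle only when $(p,q,r) = (3,2,3)$. That cycle has labels $3,4,4,3$ and product $2$. So $\Gamma$ is arithmetic.
\end{itemize}
In every case $\Gamma$, and with it $\Gamma_K$, is arithmetic or commensurable with $[5,3,6]$. By the theorems of Reid and Hoffman, $K$ is the figure-eight knot or a dodecahedral knot.
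\end{proof}

\end{document}
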